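\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Aut}{\operatorname{Aut}}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
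\newtheorem*{remark}{Remark}

\title{Deformation Classes of Generalised Harnack Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lang defined generalised Harnack curves as real curves mapping to $(\CC^*)^2$ with totally real logarithmic Gauss map. He classified those with one hyperbolic node and posed the problem of extending the coordinates of Kenyon and Okounkov to the whole class. We solve this problem for all immersed curves. The deformation classes are in bijection with the lattice translation surfaces with boundary that admit a regular subdivision. On each class, the periods of $\log|w|\,d\arg z-\log|z|\,d\arg w$ are global coordinates with convex image. Every class is therefore contractible, and every curve in it deforms to a tropical limit. We also show that every topological type of dividing real curve occurs, so these curves need not be maximal.
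\end{abstract}
\maketitle

\section{Introduction}

Simple Harnack curves, introduced by Mikhalkin \cite{Mik00}, are the real curves in a toric surface that have as many components as possible and meet the toric boundary in cyclic order. Among smooth real curves, they are the ones whose logarithmic Gauss map is totally real \cite{Mik00,PR11}. Lang \cite{Lan} took this last property as a definition for parametrised curves. The resulting \emph{generalised Harnack curves} form a much larger class. A simple Harnack curve can only acquire solitary double points, while the image of a generalised one can have hyperbolic nodes, non-real nodes and worse singularities.

The deformations of simple Harnack curves are well understood. Kenyon and Okounkov \cite{KO06} found coordinates on the space of such curves in $\CP^2$, given by the intercepts of the Ronkin function or by the areas of the holes of the amoeba. For an arbitrary Newton polygon, the space is connected by \cite{CL18}, and global coordinates were given in \cite{Ola21}. Much less is known about generalised Harnack curves. Lang constructed examples from tropical curves, and he determined the topological types of the curves with exactly one hyperbolic node. In the introduction of \cite{Lan} he posed the problem of generalising the local coordinates of \cite[Propositions 6 and 10]{KO06}, in order to study the deformations of these curves.

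We solve this problem, in a global form, for immersed curves of any genus and any Newton polygon. From now on, generalised Harnack curves are always immersed. Let $\HH$ be their moduli space modulo the action of $(\RR^*)^2$. The invariant that separates its components is a \emph{lattice surface}: a surface with boundary glued from lattice triangles by translations, subject to a parity condition (Definition \ref{def:surface}). It may have handles, cone points and reflex corners. The argument map attaches such a surface $S(\phi)$ to every curve $\phi$. We call a lattice surface \emph{regular} if it has a regular subdivision, or equivalently if it is dual to a parametrised plane tropical curve.

\begin{mainthm}\label{thm:A}
The map $\phi\mapsto S(\phi)$ induces a bijection between the connected components of $\HH$ and the isomorphism classes of regular lattice surfaces. Every component is contractible.
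\end{mainthm}

Let $S$ be a lattice surface with vertex set $V$. Write $\HH_S$ for the space of curves $\phi$ together with an isomorphism $S(\phi)\cong S$, taken up to the signs of the two coordinates. The periods of $\pi^{-2}(\log|w|\,d\arg z-\log|z|\,d\arg w)$ define a class $\xi(\phi)\in H^1(S,V;\RR)$. This vector space has dimension $g+n-1$, where $g$ is the genus of the curve and $n$ is its number of punctures.

\begin{mainthm}\label{thm:B}
The period map $\xi$ is a diffeomorphism from $\HH_S$ onto an open convex set $\Omega_S\subseteq H^1(S,V;\RR)$. We have $t\,\Omega_S\subseteq\Omega_S$ for $t\ge1$, and the cone $\RR_{>0}\,\Omega_S$ consists exactly of the classes of plane tropical curves dual to regular subdivisions of $S$.
\end{mainthm}

The areas of the compact ovals are also global coordinates once the remaining periods are fixed (Proposition \ref{prop:areas}). Thus both coordinate systems of Kenyon and Okounkov extend.

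A curve with a totally real function is dividing, so the number $r$ of its real components satisfies $r\equiv g+1 \pmod 2$. It turns out that nothing else restricts the topology.

\begin{mainthm}\label{thm:C}
Let $1\le r\le g+1$ with $r\equiv g+1\pmod 2$. There is a generalised Harnack curve of genus $g$ with $r$ real components that is birational onto its image in $\CP^1\times\CP^1$.
\end{mainthm}

This contradicts Theorem 1 in the arXiv version of \cite{Lan}, which asserts that $r=g+1$. We locate the discrepancy in Section \ref{sec:types}.

The proofs pass through the following correspondences:
\[
\begin{Bmatrix}\text{Generalised}\\ \text{Harnack}\\ \text{curves}\end{Bmatrix}
\leftrightarrow
\begin{Bmatrix}\text{Strict solutions of}\\ \det D^2\sigma=1\\ \text{on lattice surfaces}\end{Bmatrix}
\to
\begin{Bmatrix}\text{Regular}\\ \text{subdivisions}\end{Bmatrix}.
\]
Section 2 contains the definitions. Section 3 goes from curves to solutions and shows that the periods are local coordinates. Section 4 goes back from solutions to curves and proves convexity. Section 5 treats the second arrow and completes the proofs of the three theorems. Section 6 lists some questions that remain open.

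Several ingredients have precedents. For simple Harnack curves, the Monge--Amp\`ere equation appears in \cite{MR01,PR04,KOS06}, and the argument map was used in \cite{MO07,CL18}; see also \cite{Lan} and the index diagrams of \cite{Mik17}. The link between this equation and holomorphic curves goes back to J\"orgens \cite{Jor54}, and its isolated singularities were studied in \cite{GMM05}. Solving it on non-convex domains from a subsolution is an idea of Guan and Spruck \cite{GS93}. Harmonic maps with step boundary values onto non-convex polygons are the subject of \cite{BLW15}, and immersed polygons parametrise certain minimal surfaces in \cite{CR01}. Our construction of the spine adapts the flip algorithm for Delaunay triangulations of flat surfaces \cite{BS07}.

\section{Preliminaries}

\subsection{Notation}
Let $C$ be a smooth compact connected real algebraic curve of genus $g$. Let $\phi=(z,w)$ be a pair of real meromorphic functions on $C$, and let $P$ be the set of their zeros and poles. The points of $P$ are the \emph{punctures}, and $n=|P|$. On $C\setminus P$ we write
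\[
\zeta=\tfrac1\pi(\log z,\log w)=u+i\theta,\qquad p=J\theta=(-\theta_2,\theta_1),
\]
where $J$ is the rotation by $\pi/2$. The map $u$ is the amoeba map divided by $\pi$. The map $p$ is defined modulo $2\ZZ^2$, and it takes values in $\ZZ^2$ at real points. The \emph{logarithmic Gauss map} is $\gamma=-d\zeta_2/d\zeta_1$.

Substituting $d\zeta_2=-\gamma\,d\zeta_1$ gives
\begin{equation}\label{eq:basic}
\begin{gathered}
du_1\wedge dp_1+du_2\wedge dp_2=0,\qquad
du_1\,dp_1+du_2\,dp_2=\im\gamma\,|d\zeta_1|^2,\\
dp_1\wedge dp_2=du_1\wedge du_2=\im\gamma\;du_1\wedge d\theta_1 .
\end{gathered}
\end{equation}
In local computations we freely replace $\zeta$ by $A\zeta$ with $A\in \mathrm{SL}_2(\RR)$. This replaces $(u,p)$ by $(Au,A^{-\top}p)$ and preserves \eqref{eq:basic}.

\subsection{Generalised Harnack curves}

\begin{definition}[\cite{Lan}]
We call $\phi$ a \emph{generalised Harnack curve} if $\phi:C\setminus P\to(\CC^*)^2$ is an immersion and $\gamma^{-1}(\RP^1)=\RR C$.
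\end{definition}

We do not require $\phi$ to be birational onto its image. Proposition \ref{prop:birational} shows that this makes no difference to the classification. The space $\HH$ has the usual topology of families of pointed curves with maps. In particular, punctures are not allowed to collide.

At a puncture $\gamma$ is a ratio of integers, so $P\subset\RR C$. We have $n\ge3$, since otherwise some monomial in $z,w$ would be constant, and so would $\gamma$. The map $\gamma$ is unramified along $\RR C$, because $\gamma^{-1}(\RP^1)$ is smooth. The curve $C$ is dividing, and we let $\Sigma$ be the closure of the half where $\im\gamma>0$. It is a connected surface with boundary $\RR C$. The components of $\RR C\setminus P$ are \emph{arcs} and \emph{compact ovals}. By a \emph{boundary coordinate} we mean a holomorphic coordinate $\tau$ on $C$, centred at a real point, in which $\Sigma$ is given by $\im\tau\ge0$.

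\subsection{Lattice surfaces}

\begin{definition}\label{def:surface}
A \emph{lattice surface} is a connected surface $S$ with non-empty boundary, obtained from finitely many lattice triangles by gluing some pairs of sides by translations, such that the integral of $dp=(dp_1,dp_2)$ over every closed loop lies in $2\ZZ^2$. Here $p$ is the coordinate on the triangles. The set $V$ of vertices is part of the structure, but the triangulation is not. Isomorphisms preserve $V$ and $dp$.
\end{definition}

We put $S^\circ=S\setminus(\partial S\cup V)$. The \emph{boundary edges} are the segments into which $V$ divides $\partial S$. The angle at an interior vertex is a positive multiple of $2\pi$. A boundary vertex can have any positive angle. The group $\Aut(S)$ is finite, since it acts freely on the boundary edges. Cohomology always has real coefficients.

A \emph{potential} is a continuous multivalued function $f$ on $S$ whose branches differ by constants, and which is affine along each boundary edge. Potentials are taken up to an additive constant. The increments of $f$ along paths between vertices define a class $[f]\in H^1(S,V)$. If $[f]=[f']$, then $f-f'$ is single valued and is constant on $\partial S\cup V$. We normalise this constant to be zero, which gives a meaning to $f\le f'$. We call $f$ \emph{convex} if it is locally convex on $S^\circ$.

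A \emph{subdivision} of $S$ is a decomposition into convex polygons with all angles less than $\pi$, glued side to side, whose set of corners is $V$. For a potential that is affine on each cell, the \emph{bend} along an interior edge is the jump of the normal derivative. Given a triangulation $\TT$ and a class $\xi$, there is a unique potential $L_\TT$ of class $\xi$ that is affine on each triangle. Every convex potential $f$ of class $\xi$ satisfies $f\le L_\TT$.

\begin{definition}
A subdivision is \emph{regular for $\xi$} if some potential $L$ of class $\xi$ is affine on each cell and has positive bend along every interior edge. We write $K_S$ for the set of classes that have a regular subdivision. The surface $S$ is \emph{regular} if $K_S\neq\emptyset$.
\end{definition}

For a given $\xi$ the regular subdivision is unique, because $L$ is the largest convex potential of class $\xi$. It is dual to a parametrised plane tropical curve. This curve has a vertex at the gradient of $L$ on each cell, a bounded edge for each interior edge, and a leg for each boundary edge. These curves play the role of the tropical Harnack curves of \cite{Lan}, with arbitrary weights and valences allowed.

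\subsection{The Monge--Amp\`ere equation}
A \emph{solution} is a convex potential $\sigma$ that is smooth on $S^\circ$ and satisfies $\det D^2\sigma=1$ there. A \emph{subsolution} is a convex potential $f$ such that $\det D^2G(q)\ge1$ whenever a $C^2$ function $G$ touches $f$ from above at a point $q\in S^\circ$. We use the same words for functions on open subsets of $S^\circ$. Subsolutions are closed under locally bounded suprema.

We need the following classical fact, see \cite[Chapters 2 and 3]{Fig17}. It combines the solvability of the Dirichlet problem with the strict convexity and regularity of solutions in dimension two.

\begin{proposition}\label{prop:disc}
Let $f$ be continuous and convex on a closed disc in $\RR^2$. There is a continuous convex function on the disc that equals $f$ on the boundary, is smooth in the interior, and has Hessian determinant $1$ there.
\end{proposition}

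\begin{lemma}\label{lem:comparison}
Let $f$ be a subsolution and $\sigma$ a solution on a connected open subset of $S^\circ$, with $f-\sigma$ single valued. If $f-\sigma$ attains its maximum, then it is constant. In particular, if $f$ and $\sigma$ are potentials of the same class, then $f\le\sigma$.
\end{lemma}

\begin{proof}
Suppose $G$ touches $f-\sigma$ from above at $q$. Then $M=D^2(\sigma+G)(q)$ is positive semidefinite and $\det M\ge1$. By the inequality of arithmetic and geometric means, $\tr((D^2\sigma)^{-1}M)\ge2$, that is, $\tr((D^2\sigma)^{-1}D^2G)\ge0$. So $f-\sigma$ is a viscosity subsolution of a linear elliptic equation, and the strong maximum principle \cite[Chapter 4]{CC95} applies.
\end{proof}

We also need a condition at the vertices. For a convex potential $f$ and a vector $e$ pointing from $v\in V$ into $S^\circ$, put
\[
h_v(e)=\lim_{t\downarrow0}\frac{f(v+te)-f(v)}{t}\in[-\infty,\infty).
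\]
A \emph{half-plane at $v$} is an open sector of angle $\pi$ consisting of such vectors. On a half-plane, $h_v$ is convex and positively homogeneous.

\begin{definition}
A convex potential is \emph{strict} if there is no vertex $v$ and half-plane at $v$ on which $h_v$ is bounded above by a linear function.
\end{definition}

A convex function on $\RR$ that is bounded above is constant. Restricting $h_v$ to a line parallel to the boundary of the half-plane, we see that $f$ is strict if and only if $h_v$ is finite and not linear on every half-plane. Hence positive combinations of strict potentials are strict. Also, if $f\le f'$ are convex potentials of the same class and $f$ is strict, then $f'$ is strict.

\section{From curves to lattice surfaces}

\subsection{The surface and the potential of a curve}
Let $\phi$ be a generalised Harnack curve. Let $\widehat\Sigma$ be the real oriented blow-up of $\Sigma$ at $P$, in which each puncture becomes an interval. We define $S(\phi)$ by collapsing each compact oval, and the closure of each arc, to a point. These points form the set $V$.

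\begin{proposition}\label{prop:surface}
The map $p$ makes $S(\phi)$ a lattice surface. The primitive $\sigma$ of the form $\eta=\langle u,dp\rangle$ is a strict solution on it, and $\nabla\sigma=u$.
\end{proposition}

\begin{proof}
By \eqref{eq:basic}, $p$ is an orientation preserving local diffeomorphism on the interior of $\Sigma$. The same identities show that $\eta$ is closed and that $D^2\sigma$ is positive definite with determinant $1$. It remains to study the boundary.

Let $\tau=x+iy$ be a boundary coordinate at a point of $\RR C\setminus P$. Then
\[
p(\tau)-p(0)=y\,N(x,y),\qquad N(x,0)=J\zeta'(x),
\]
with $N$ smooth. The vector $N(x,0)$ is non-zero because $\phi$ is an immersion. Its direction has non-zero derivative because $\gamma$ is unramified. So the length and direction of $p-p(0)$ are coordinates on $\Sigma$ up to the boundary. In other words, $\Sigma$ is locally the polar blow-up of a flat sector at its apex.

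At a puncture, we can apply an element of $\mathrm{SL}_2(\RR)$ and choose the boundary coordinate so that, up to additive constants,
\[
\zeta_1=F(\tau),\qquad \zeta_2=\rho\log\tau ,
\]
with $\rho>0$ and $F$ real and holomorphic. Then $\gamma=-\rho/(\tau F'(\tau))$. Since $\gamma$ is unramified and $\im\gamma>0$ on the interior of $\Sigma$, we have $F'(0)>0$. For $\tau=re^{i\vartheta}$ we get
\[
p=(-\rho\vartheta,\;k\sin\vartheta),\qquad k=F'(0)r+O(r^2),
\]
and $(k,\vartheta)$ are coordinates on $\widehat\Sigma$. Thus the interval over the puncture becomes a straight boundary edge, and near its two ends we again have polar coordinates at a corner.

It follows that $S(\phi)$ is a compact translation surface with polygonal boundary, whose corners and cone points lie in $V$. As on any such surface, a maximal family of non-crossing segments between vertices is a triangulation. The periods of $dp$ between vertices lie in $\ZZ^2$, and those over closed loops lie in $2\ZZ^2$. So $S(\phi)$ is a lattice surface.

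The form $\eta$ vanishes along $\RR C\setminus P$. Near a puncture, $u_1$ is smooth, $u_2=O(|\log r|)$ and $dp_2=O(1)\,dr+O(r)\,d\vartheta$. Hence $\sigma$ extends continuously to $S(\phi)$, and it has constant slope $u_1(0)$ along the edge. So $\sigma$ is a potential.

Finally, each ray from a vertex $v$ into $S^\circ$ starts at a point $x$ of the corresponding arc or oval, and $\nabla\sigma$ tends to $u(x)$ as we approach $v$ along the ray. So $h_v$ is finite and has gradient $u(x)$ in that direction. As $u$ is not constant on any interval of $\RR C$, the potential $\sigma$ is strict.
\end{proof}

We define $\xi(\phi)=[\sigma]$. This is the class of $\eta$ in
\[
H^1(\Sigma\setminus P,\RR C\setminus P)=H^1(S(\phi),V).
\]
The groups $H^0$ and $H^2$ of this pair vanish, and its Euler characteristic is $1-g-n$. So the space has dimension $g+n-1$. Multiplying $z$ and $w$ by real constants adds a linear combination of $[p_1]$ and $[p_2]$ to $\xi(\phi)$, and changing their signs has no effect.

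\begin{remark}
The proof shows how to read the real curve from $S(\phi)$. Interior vertices are compact ovals, boundary vertices are arcs, and a puncture $a$ is a boundary edge with vector $(\ord_aw,-\ord_az)$. The angle at a vertex is the total curvature of the image of its arc or oval under the amoeba map. The class of a vertex modulo $2\ZZ^2$ gives its quadrant. For a smooth simple Harnack curve transverse to the toric boundary, $S(\phi)$ is the Newton polygon with all its lattice points as vertices, and $\sigma$ is the Legendre transform of the rescaled Ronkin function; compare \cite{KOS06}. In that case $\xi(\phi)$ records the Ronkin intercepts.
\end{remark}

\subsection{The differential of the period map}

\begin{proposition}\label{prop:local}
The isomorphism class of $S(\phi)$ is locally constant on $\HH$. For each $S$, the space $\HH_S$ is a manifold, and $\xi:\HH_S\to H^1(S,V)$ is a local diffeomorphism.
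\end{proposition}

\begin{proof}
The sections $d\zeta_1,d\zeta_2$ of $K_C(P)$ have no common zero. So the logarithmic normal bundle of $\phi$ is $K_C(P)$, and $H^1(C,K_C(P))=0$. By standard deformation theory (see for instance \cite{NS06}), the deformations of $(C,P,\phi)$ with fixed orders at the punctures are unobstructed and have tangent space $H^0(C,K_C(P))$. A first order variation $\dot\zeta$ corresponds to the form
\[
\omega=\dot\zeta_2\,d\zeta_1-\dot\zeta_1\,d\zeta_2 .
\]
The real deformations form a manifold of dimension $g+n-1$, whose tangent space consists of the real forms.

Small real deformations are again generalised Harnack curves. Indeed, $\gamma$ keeps the degree $2g-2+n$, and its restriction to $\RR C$ remains a covering of $\RP^1$ of that degree.

The periods of $dp$ are integral, so they do not change. Fix a triangulation of $S(\phi)$, and consider an interior edge with normal vector $\nu$. It lifts to a path in $\widehat\Sigma$ that is transverse to the boundary at both ends. Near this path, a branch of $\langle\nu,p\rangle$ vanishes on the path and on the boundary. After dividing it by a defining function of the boundary, we get a function that cuts out the path transversally. Since the periods are constant, the deformed function still vanishes on the boundary near both ends. So the path persists as a straight segment with the same vector. Hence the triangulation persists, and the lattice surface does not change. A curve in $\HH_S$ has no automorphisms preserving the isomorphism with $S$, so these local deformation spaces are charts on $\HH_S$.

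We now differentiate the periods:
\[
\dot\eta=\langle\dot u,dp\rangle-\langle\dot p,du\rangle+d\langle u,\dot p\rangle=\im\omega+d\langle u,\dot p\rangle .
\]
Since $\dot p=0$ on $\RR C\setminus P$, we obtain
\begin{equation}\label{eq:diff}
\dot\xi=[\im\omega].
\end{equation}
If this class is zero, then $\im\omega=dH$ for a harmonic function $H$ on $\Sigma\setminus P$ that vanishes on the boundary. The function $H$ is bounded, because $\omega$ has at most simple poles with real residues. So $H=0$ and $\omega=0$. The differential is therefore an injective map between spaces of the same dimension.
\end{proof}

\section{From lattice surfaces to curves}

The goal of this section is the following description of the image $\Omega_S$ of the period map.

\begin{theorem}\label{thm:image}
A class $\xi\in H^1(S,V)$ lies in $\Omega_S$ if and only if it is the class of a strict subsolution. In that case it comes from exactly one curve in $\HH_S$.
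\end{theorem}

We first solve the Monge--Amp\`ere equation, and then show that a strict solution comes from an algebraic curve.

\subsection{The Dirichlet problem}

\begin{proposition}\label{prop:perron}
If $\psi$ is a strict subsolution, then there is a unique solution $\sigma$ of class $[\psi]$. It satisfies $\sigma\ge\psi$ and is strict.
\end{proposition}

\begin{proof}
Uniqueness follows from Lemma \ref{lem:comparison}. Let $\sigma$ be the supremum of all subsolutions of class $[\psi]$. For any triangulation $\TT$ we have $\psi\le\sigma\le L_\TT$. So $\sigma$ is a subsolution on $S^\circ$, and it is continuous with the correct values on $\partial S\cup V$. It is strict because $\sigma\ge\psi$.

Let $B\subset S^\circ$ be a small closed disc, and let $\sigma_B$ be the solution on $B$ with boundary values $\sigma$, given by Proposition \ref{prop:disc}. By Lemma \ref{lem:comparison}, $\sigma\le\sigma_B$ on $B$. Replace $\sigma$ by $\sigma_B$ on $B$. The new potential is at least $\sigma$ and equals $\sigma$ on $\partial B$. So it is still convex, and a function touching it from above at a point of $\partial B$ also touches $\sigma$. It is therefore a subsolution, which gives $\sigma_B\le\sigma$. Thus $\sigma=\sigma_B$ is smooth and solves the equation inside $B$.
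\end{proof}

\subsection{The real locus}
Let $\sigma$ be a strict solution on $S$. Choose $p$ so that it is integral on $V$, and define
\begin{equation}\label{eq:zeta}
\zeta_1=\partial_1\sigma+ip_2,\qquad \zeta_2=\partial_2\sigma-ip_1 .
\end{equation}
Both are local diffeomorphisms of $S^\circ$ to $\CC$ that preserve orientation. The equation $\det D^2\sigma=1$ says that $d\zeta_1\wedge d\zeta_2=0$. So $S^\circ$ has a complex structure in which $\zeta$ is a holomorphic immersion. By \eqref{eq:basic}, $\im\gamma>0$ on $S^\circ$. We must attach a boundary to this Riemann surface.

\begin{lemma}\label{lem:rectangle}
For every $v\in V$ there is a holomorphic embedding of a rectangle $I\times(0,\delta)\subset\CC$ into $S^\circ$ that tends to $v$, uniformly, as the imaginary part tends to $0$.
\end{lemma}

\begin{proof}
We find coordinates centred at $v$, a sector $W=\{|p_1|<Rp_2,\ p_2<\delta\}$ in $S^\circ$, and an open interval $I$, such that $\partial_1\sigma$ takes every value in $I$ on each horizontal chord of $W$. This suffices. The map $\zeta_1$ is injective on $W$ because $\partial_1^2\sigma>0$, and its inverse on $I\times(0,\delta)$ is the required embedding. We may assume that $\sigma(v)=0$.

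Suppose the angle at $v$ is at least $\pi$. Choose a half-plane at $v$ and coordinates in which it is $\{p_2>0\}$. As $t\to0$, the convex functions $s\mapsto\sigma(ts,t)/t$ converge to $h_v(s,1)$. By strictness the limit is finite and not affine, so it has distinct derivatives at two points $s_-<s_+$. The numbers $\partial_1\sigma(ts_\pm,t)$ converge to these derivatives. This gives $I$, $R$ and $\delta$.

Suppose the angle at $v$ is less than $\pi$. We take $W$ to be the whole corner, with $R=1$. Let $\ell$ be the linear function that agrees with $\sigma$ on its two edges. By strict convexity, $\sigma<\ell$ at $(0,\delta)$. Convexity along the vertical ray then gives $(\sigma-\ell)(0,t)\le-ct$ for some $c>0$ and all $t\le\delta$. Since $\sigma-\ell$ vanishes at $(\pm t,t)$, the derivative $\partial_1(\sigma-\ell)$ takes every value in $(-c,c)$ on the chord at height $t$.
\end{proof}

\begin{proposition}\label{prop:curve}
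Every strict solution on $S$ is the potential of a curve in $\HH_S$.
\end{proposition}

\begin{proof}
\emph{Step 1: the ends.} The ends of $S^\circ$ correspond to the interior vertices and to the components of $\partial S$. Since $S^\circ$ has finite topological type, each end has a neighbourhood that is conformally a punctured disc or an annulus $A=\{r<|\tau|<1\}$, with the end at $|\tau|=1$. The first case is impossible. Lemma \ref{lem:rectangle} would give a non-constant holomorphic function on a rectangle that tends to $0$ along a side.

So $S^\circ$ is the interior of a compact bordered Riemann surface $\Sigma$. By reflection, the embedding of Lemma \ref{lem:rectangle} extends conformally across the bottom side of the rectangle. Thus every vertex $v$ has an interval of $\partial\Sigma$ along which the identity map of $S^\circ$ tends to $v$. At an interior vertex $v$, the map $p$ tends to $p(v)$ along the whole boundary circle, and $\zeta$ extends across that circle by reflection.

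\emph{Step 2: the edges.} Consider the annulus $A$ of a component of $\partial S$. Cut it along disjoint paths, one for each vertex of the component, that end in the intervals found in Step 1. We get one piece for each boundary edge $e$. This piece meets $\partial\Sigma$ in a closed interval $I_e$, and its points approach $e$ in $S$ as they approach $I_e$ in $\Sigma$.

Choose coordinates in which $e=[0,l]\times\{0\}$, with $S$ lying above it. Then $\im\zeta_1=p_2$ tends to $0$ along $I_e$, so $\zeta_1$ extends holomorphically across $I_e$. Let $m$ be the slope of $\sigma$ along $e$. By convexity, $\partial_1\sigma$ tends to $m$ at every interior point of $e$. So at a point $a\in I_e$ with $\zeta_1(a)\ne m$, the cluster set in $S$ avoids the interior of $e$. Being connected, it is one of the two endpoints.

Only finitely many points of $I_e$ have $\zeta_1=m$. Hence $p_1$ is a bounded harmonic function whose boundary values on $I_e$ form a step function with values $0$ and $l$. It equals $0$ at the start of $I_e$ and $l$ at the end. Away from the jumps, $\zeta_2$ extends by reflection. In a boundary coordinate $\tau$ at a jump we have
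\[
\zeta_2=\rho\log\tau+(\text{holomorphic}),\qquad \zeta_1=m+b\tau^k+\cdots,\quad b\ne0 .
\]
Here $\rho=l/\pi$ for a jump from $0$ to $l$, and $\rho=-l/\pi$ for a jump from $l$ to $0$. Then $\gamma\sim-\rho/(kb\tau^k)$, so $\im\gamma>0$ forces $k=1$ and $\rho/b>0$. As $\tau\to0$ along the imaginary axis, $p_1$ tends to $l/2$. So the point tends to the midpoint of $e$, and $p_2$ is positive along the way. This gives $b>0$ and hence $\rho>0$. All jumps therefore go from $0$ to $l$, and there is exactly one.

\emph{Step 3: the curve.} Let $P\subset\partial\Sigma$ be the set of jumps, and let $C$ be the double of $\Sigma$. The periods of $dp$ over closed loops are even, so $\phi=(e^{\pi\zeta_1},e^{\pi\zeta_2})$ is single valued on $\Sigma\setminus P$. It is real on the boundary, because $p$ is integral on $V$. So it extends to $C\setminus P$ by reflection. The forms $d\zeta_j$ have at most simple poles at $P$, so $\phi$ is algebraic. Its Gauss map is real on $\RR C$ and non-real elsewhere. In particular, it is unramified along $\RR C$.

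\emph{Step 4: there are no cusps.} We know that $\phi$ is an immersion away from $\RR C$. Suppose that $d\zeta$ vanishes at a point $a\in\RR C\setminus P$, lying over the vertex $v$. Since $\gamma$ is unramified at $a$, we can arrange that
\[
\zeta_1-\zeta_1(a)=\tau^k,\qquad \zeta_2-\zeta_2(a)=b\tau^{k+1}+\cdots,
\]
with $k\ge2$ and $b\neq0$ real. For $c\in\RR$, the function $\im(\zeta_1-c\zeta_2)$ is constant on an analytic path that leaves $a$ at the angle $\pi/k$. This path lies in $\Sigma$ and depends continuously on $c$. Along it,
\[
\im(\zeta_2-\zeta_2(a))\sim-b\,|\tau|^{k+1}\sin(\pi/k),
\]
so $p-p(v)$ is a positive multiple of $b\,(1,-c)$. These paths are therefore rays from $v$, and they sweep out a half-plane at $v$. Along each of them $\nabla\sigma$ tends to $u(a)$. So $h_v$ is linear on this half-plane, which contradicts strictness.

Thus $\phi$ is a generalised Harnack curve. By construction its lattice surface is $S$ and its potential is $\sigma$.
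\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:image}]
The condition is necessary by Proposition \ref{prop:surface}. It is sufficient by Propositions \ref{prop:perron} and \ref{prop:curve}. Two curves with the same class have the same potential, by Lemma \ref{lem:comparison}. By \eqref{eq:zeta}, the potential determines the complex structure on $S^\circ$, and it determines $z$ and $w$ up to sign.
\end{proof}

\subsection{Convexity and the areas of the ovals}

\begin{corollary}\label{cor:convex}
The set $\Omega_S$ is open and convex, and $t\,\Omega_S\subseteq\Omega_S$ for $t\ge1$. The map $\xi:\HH_S\to\Omega_S$ is a diffeomorphism.
\end{corollary}

\begin{proof}
The function $\sqrt{\det}$ is concave and homogeneous on positive definite $2\times2$ matrices. So if $\sigma_0,\sigma_1$ are strict solutions and $t_0,t_1\ge0$ satisfy $t_0+t_1\ge1$, then $t_0\sigma_0+t_1\sigma_1$ is a strict subsolution. Now apply Theorem \ref{thm:image} and Proposition \ref{prop:local}.
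\end{proof}

Let $V_0$ be the set of interior vertices. For $v\in V_0$, let $O_v$ be the corresponding oval, oriented as part of $\partial\Sigma$, and put $a_v=\oint_{O_v}u_2\,du_1$. For a simple Harnack curve, $\pi^2a_v$ is the area of a hole of the amoeba. Let $E\subseteq H^1(S,V)$ be the space of coboundaries of functions on $V$ supported in $V_0$. It is isomorphic to $\RR^{V_0}$.

\begin{proposition}\label{prop:areas}
On each slice $\Omega_S\cap(\xi_0+E)$, the map $(a_v)_{v\in V_0}$ is a diffeomorphism onto an open subset of $\RR^{V_0}$.
\end{proposition}

\begin{proof}
Consider a non-zero tangent vector $c\in\RR^{V_0}\cong E$, and let $\omega$ be the corresponding real form. By \eqref{eq:diff}, $\im\omega=dH$, where $H$ equals $c_v$ on $O_v$ and $0$ on the arcs. Since $H$ does not jump at the punctures, $\omega$ is holomorphic. Integration by parts gives $\dot a_v=\oint_{O_v}\re\omega$. Hence
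\[
\sum_{v\in V_0}c_v\dot a_v=\int_{\partial\Sigma}H\re\omega=\int_\Sigma\im\omega\wedge\re\omega<0 .
\]
So the Jacobian is negative definite. Since the slice is convex, the map is injective.
\end{proof}

\section{The components of $\HH$}

It remains to decide when $\Omega_S$ is non-empty. We show that $\RR_{>0}\,\Omega_S=K_S$.

\subsection{The spine}

\begin{proposition}\label{prop:spine}
We have $\Omega_S\subseteq K_S$.
\end{proposition}

Thus every generalised Harnack curve has a well defined tropical curve, which we call its \emph{spine}. Fix $\xi\in\Omega_S$ and let $\sigma$ be its solution. A lattice surface can have infinitely many triangulations, so we begin with a finiteness statement.

\begin{lemma}\label{lem:finite}
For each $M>0$, only finitely many triangulations $\TT$ satisfy $L_\TT-\sigma\le M$.
\end{lemma}

\begin{proof}
It is enough to bound the lengths of their edges. Choose a compact set $Q\subset S^\circ$ with $\area(S\setminus Q)<1/16$, and $\lambda>0$ such that $D^2\sigma\ge\lambda\,\mathrm{Id}$ on $Q$. Let $T$ be a triangle of $\TT$ and let $e$ be the vector of one of its sides. Let $T'$ be the image of $T$ under the homothety of ratio $1/2$ about its centroid. Since $T$ is a lattice triangle, $\area(T')\ge1/8$.

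The function $f=\sigma-L_\TT$ is convex on $T$ and takes values in $[-M,0]$. For $q\in T'$ we have $q\pm e/6\in T$, so $|\partial_ef|\le6M$ on $T'$. Integrating along the chords of $T'$ parallel to $e$ gives
\[
\frac{\lambda|e|^2}{16}\le\int_{T'}\partial_e^2f\le12M\area(T)\le12M\area(S).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:spine}]
Choose $M$ so that the set in Lemma \ref{lem:finite} is non-empty. Take $\TT$ in this set minimising $\int_S(L_\TT-\sigma)$, and put $L=L_\TT$. We claim that no bend of $L$ is negative.

Consider an interior edge $vv'$, and develop its two triangles $vv'a$ and $vv'b$ in the plane. If their union is a strictly convex quadrilateral and the bend is negative, then flipping the edge lowers $L$. This contradicts minimality.

Otherwise the angle of the quadrilateral at one end of the edge, say $v$, is at least $\pi$. Then
\[
\alpha(a-v)+\beta(b-v)+\mu(v'-v)=0
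\]
for some $\alpha,\beta>0$ and $\mu\ge0$. The bend is a positive multiple of
\[
B=\alpha L(a)+\beta L(b)+\mu L(v')-(\alpha+\beta+\mu)L(v),
\]
and $B$ does not change if we subtract an affine function from $L$. Let $\ell$ be the tangent plane of $\sigma$ at an interior point $q$ of the edge. Since $\sigma$ is convex on each of the two triangles, $L\ge\sigma\ge\ell$ on both. Hence $B\ge-(\alpha+\beta+\mu)(\sigma(v)-\ell(v))$. The right-hand side tends to $0$ as $q\to v$, because $\sigma$ is continuous and convex on the edge. This proves the claim.

Now erase the edges with zero bend, and cut $S$ along the remaining ones. The potential $L$ is convex, and it is strict because $L\ge\sigma$. So no resulting region has a vertex in its interior, or an angle of at least $\pi$ at a vertex on its boundary. By the Gauss--Bonnet formula, each region is a disc whose exterior angles add up to $2\pi$, and so it is a convex polygon. These polygons form a subdivision that is regular for $\xi$.
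\end{proof}

\subsection{From tropical curves to algebraic curves}

\begin{proposition}\label{prop:lift}
Let $\xi\in K_S$ and let $L$ be its piecewise affine potential. For all large $t$ we have $t\xi\in\Omega_S$, and the corresponding solutions $\sigma_t$ satisfy $\sigma_t/t\to L$ uniformly.
\end{proposition}

\begin{proof}
On each cell, let $\chi$ be the sum of $|p|^2/2$ and the largest convex function that equals $-|p|^2/2$ at the corners. This does not depend on the choice of origin. On an edge of length $l$ it equals $-s(l-s)/2$, where $s$ is arc length. So $\chi$ is a single valued Lipschitz function on $S$ that vanishes on $V$ and is non-positive on $\partial S$.

For large $t$, the function $\psi_0=tL+\chi$ has positive bend at every point of every interior edge. Then $\psi_0-|p|^2/2$ is locally convex, so $\psi_0$ is a subsolution on $S^\circ$. Every half-plane at a vertex contains an interior edge, since the angles of the cells are less than $\pi$. So $\psi_0$ also satisfies the strictness condition. However, it lies below $tL$ on the boundary edges, and we must correct this.

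For a boundary edge $e$, choose a triangle $T$ with side $e$ whose third vertex is another corner of the adjacent cell. Let $\lambda_1,\lambda_2,\lambda_3$ be barycentric coordinates on $T$, with $\lambda_3=0$ on $e$. Put
\[
\psi_e=tL-c\lambda_3-c'(\lambda_1\lambda_2\lambda_3)^{1/3}\quad\text{on }T.
\]
The function $-(\lambda_1\lambda_2\lambda_3)^{1/3}$ is convex. In the coordinates $\lambda_1,\lambda_2$ its Hessian determinant is $\frac1{27}(\lambda_1\lambda_2\lambda_3)^{-4/3}\ge3$. So $\psi_e$ is a subsolution inside $T$ when $c'$ is large. Since $\chi$ is Lipschitz and vanishes at the ends of $e$, for large $c$ we have $\psi_e<\psi_0$ on $\partial T\setminus e$. Hence $\max(\psi_0,\psi_e)$ on $T$, extended by $\psi_0$, is continuous on $S$ and is a subsolution on $S^\circ$. It equals $tL$ on $e$ and on $V$, and it is at most $tL$ on $\partial S$.

The maximum $\psi$ of these functions over all $e$ is a potential of class $t\xi$ and a subsolution. It is strict because $\psi\ge\psi_0$, with equality on $V$. By Theorem \ref{thm:image}, $t\xi\in\Omega_S$. Finally, $tL+\chi\le\sigma_t\le tL$.
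\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Combine Corollary \ref{cor:convex} with Propositions \ref{prop:spine} and \ref{prop:lift}.
\end{proof}

In particular, the ray $t\,\xi(\phi)$ with $t\ge1$ is a deformation of $\phi$, through generalised Harnack curves, whose tropical limit is the spine of $\phi$.

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Proposition \ref{prop:local}, the curves with lattice surface $S$ form an open and closed subset of $\HH$. By Theorem \ref{thm:B}, this subset is the quotient of the convex set $\Omega_S/\langle[p_1],[p_2]\rangle$ by the linear action of the finite group $\Aut(S)$. It is non-empty exactly when $S$ is regular. In that case, averaging gives a point fixed by $\Aut(S)$, and the radial contraction to this point descends to the quotient.
\end{proof}

\begin{example}
Not every lattice surface is regular. Glue the two short sides of a $2\times1$ rectangle to get a cylinder. The gradient of a solution is single valued, but its horizontal component would increase strictly along a closed horizontal line. So this surface carries no curve.
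\end{example}

\begin{corollary}
The deformation classes of rational generalised Harnack curves correspond to the lattice surfaces that are discs without interior vertices. Every such disc occurs.
\end{corollary}

\begin{proof}
The curve $C$ is rational exactly when $\Sigma$ is a disc, that is, when $S^\circ$ is simply connected. In that case the dual graph of any triangulation is a tree. So we can construct $L$ one triangle at a time, with arbitrary positive bends.
\end{proof}

The bijection in Theorem \ref{thm:A} remains valid if we only allow birational parametrisations.

\begin{proposition}\label{prop:birational}
The curves that are birational onto their image form a dense and path connected subset of $\HH_S$.
\end{proposition}

\begin{proof}
Suppose $\phi$ factors as $C\to C'\to\CP^1\times\CP^1$, where $C'$ is the normalisation of the image and the first map has degree $k\ge2$. That map is unramified, because $\phi$ is an immersion and $\gamma$ is unramified at the punctures. So the second map defines a generalised Harnack curve $\phi'$, and $S$ is a covering of $S(\phi')$. The class $\xi(\phi)$ is pulled back from $H^1(S(\phi'),V')$, which has dimension $d'=g'+n'-1\ge2$. Since $g+n-1=kd'$, the pulled back subspace has codimension at least $2$. There are at most countably many such coverings. The complement of countably many subspaces of codimension at least $2$ in an open convex set is dense and path connected.
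\end{proof}

\subsection{Topological types}\label{sec:types}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Write $g=2h+r-1$. Choose a connected ribbon graph $\Gamma$, with vertices of valence at most $3$, whose thickening has genus $h$ and $r$ boundary components. Draw it in $\RR^2$, allowing crossings and respecting the cyclic orders, so that each edge is a path made of horizontal and vertical segments. Declare the turning points of these paths to be vertices. Then insert a further vertex in the middle of each segment. Crossings are not vertices.

Take a unit square for each vertex of $\Gamma$. For each edge, glue the two corresponding squares along the sides that face each other. We obtain a surface $S$, whose vertices are the corners of the squares. Some sides remain unglued, so $\partial S\ne\emptyset$. The period of $dp$ over a cycle of $\Gamma$ is the sum of the unit vectors along its edges. These come in equal pairs because of the inserted midpoints, so the period lies in $2\ZZ^2$. Thus $S$ is a lattice surface, and $S^\circ$ is the interior of the thickening of $\Gamma$.

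On the square of a vertex drawn at $x\in\RR^2$, let $L$ have gradient $x$. For two adjacent squares, the difference of the gradients is a positive multiple of the normal vector pointing from the first square to the second. So $L$ is a potential with positive bends, and $S$ is regular. By Theorem \ref{thm:B} and Proposition \ref{prop:birational}, it carries a birational curve. Its half $\Sigma$ has genus $h$ and $r$ boundary components, so $C$ has genus $g$. All boundary edges are horizontal or vertical, so the Newton polygon is a rectangle.
\end{proof}

\begin{remark}
The proof of \cite[Theorem 1]{Lan} uses that the rotation numbers of the $r$ boundary components of a surface immersed in the plane add up, with a suitable sign, to $r-2$. For a surface of genus $h$ the sum is $r-2+2h$. With this correction, the computation there puts no restriction on $h$.

One can also see the failure of maximality directly. Take a smooth simple Harnack curve of genus $2$, whose half is a pair of pants. Consider the cyclic triple cover of this half in which each boundary circle has connected preimage. Its double has genus $4$ and three real components, and its Gauss map is totally real. A generic small real deformation keeps these properties and is birational onto its image.
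\end{remark}

\section{Questions and future directions}

\subsection{Curves with cusps}
Our results do not cover the parametrised curves with totally real Gauss map that fail to be immersions. Step 4 of Proposition \ref{prop:curve} shows that a real cusp makes the potential linear on a half-plane at a vertex. A non-real cusp gives a cone point that is not a vertex, and its position can vary.

\begin{question}
Does every finite boundary point of $\Omega_S$ correspond to a curve obtained by creating real cusps, contracting ovals and merging punctures? Are the equisingular families of curves with non-real cusps contractible?
\end{question}

\subsection{The image curve}
Theorem \ref{thm:A} classifies parametrised curves up to deformation. Such a deformation may move real branches of the image across one another, so the isotopy type of the image need not be constant on $\Omega_S$.

\begin{question}
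Does every isotopy type of nodal image that occurs in $\Omega_S$ also occur arbitrarily close to the tropical limit?
\end{question}

\end{document}
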